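\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\rand}{\operatorname{rand}}
\newcommand{\aut}{\operatorname{aut}}

\title{Binomial random hypergraphs are exponentially bad inducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I(F,p)$ be the maximum limiting induced density of an $r$-uniform hypergraph $F$ in hypergraphs of edge density $p\in(0,1)$. For $r=2$, Jain, Michelen and Wei proved that the binomial random graph never attains $I(F,p)$ once $F$ has three vertices. We show that for every $r\ge2$ and every $F$ on $m>r$ vertices, the binomial random hypergraph misses $I(F,p)$ by a factor of at least $\exp(c_{r,p}m^r)$. We determine the smallest possible factor up to $e^{O(m)}$ for all $r$, and up to $e^{o(m)}$ for graphs at fixed $p$.

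We also show that no local maximizer, constant or not, is random on a clique with $m$ vertices. The main tool is a kernel, built from a multilinear form, in which one prescribed clique has much larger density than any other hypergraph of bounded order.
\end{abstract}
\maketitle

\section{Introduction}

Fix $r\ge2$, and call an $r$-uniform hypergraph an \emph{$r$-graph}. We write $|H|$ for the number of edges of $H$ and $K_m$ for the complete $r$-graph on $[m]$. Given $r$-graphs $F$ and $G$, let $\rho(F,G)$ be the probability that a uniformly random injection $V(F)\to V(G)$ is an isomorphism onto an induced subhypergraph. Let $I(F,p)$ be the supremum of $\lim\rho(F,G_n)$ over sequences with $|V(G_n)|\to\infty$ and edge density tending to $p$. If $F$ has $m$ vertices, then binomial random $r$-graphs give
\[
I(F,p)\ge\rand(F,p):=p^{|F|}(1-p)^{M-|F|},\qquad\text{where }M:=\binom mr .
\]

For graphs, $\max_p I(F,p)$ is, up to normalization, the inducibility of Pippenger and Golumbic \cite{PG}. Even-Zohar and Linial \cite{EL} raised the question of what random constructions can achieve in this problem, and Liu, Mubayi and Reiher \cite[Problem 1.6]{LMR} asked whether $I(F,p)=\rand(F,p)$ can occur with $0<p<1$. Jain, Michelen and Wei \cite{JMW} proved that it cannot when $r=2$ and $m\ge3$. Their result is stated without a bound on the gap, and its proof rests on quadratic forms, which are suited to $r=2$. We know of no later improvement. Our main theorem covers every uniformity and gives a gap of the optimal order.

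\begin{theorem}\label{thm:main}
For every $r\ge2$ and $p\in(0,1)$ there is $c=c(r,p)>0$ such that every $r$-graph $F$ on $m\ge r+1$ vertices satisfies
\[
I(F,p)\ge e^{cm^r}\rand(F,p).
\]
\end{theorem}

When $m\le r$, the induced density of $F$ is determined by the edge density, so the range of $m$ cannot be enlarged. To describe the gap more precisely, let $R_m(p)$ be the minimum of $I(F,p)/\rand(F,p)$ over all $r$-graphs $F$ on $m$ vertices. Taking complements gives $R_m(p)=R_m(1-p)$.

\begin{theorem}\label{thm:gap}
Let $m>r\ge2$ and $0<p\le1/2$.
\begin{enumerate}
\item If $p\ge m^{1-r}$, then
\[
\log R_m(p)=M\log\frac1{1-p}-\frac m{r-1}\log(m^{r-1}p)+O_r(m).
\]
\item If $r=2$, then
\[
R_m(p)=(1-p)^{-M}\left(\frac{(1-p)^{3/2}}{pm}\right)^m e^{O_p(m/\log m)}.
\]
\item $R_m(p)=1+\Theta_{r,m}(p)$.
\item If $r$ is fixed, $pM\to\infty$ and $m^{r-1}p\to0$, then $\log R_m(p)=o(pM)$.
\end{enumerate}
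\end{theorem}

Thus $\log R_m(p)$ has order $pM$ when $m$ is bounded, and also when $p$ exceeds a large multiple of $m^{1-r}$. One might hope that this holds for all $m$ and $p$, but part (4) shows that it does not.

As in \cite{JMW}, the heart of the matter is a local statement about limit objects. An \emph{$r$-kernel} is a bounded measurable real function of variables $x_S\in[0,1]$, indexed by $\emptyset\ne S\subsetneq[r]$, that is invariant under permutations of $[r]$. It is an \emph{$r$-graphon} if it takes values in $[0,1]$; for $r=2$ this is an ordinary graphon. A \emph{vertex kernel} depends only on the variables $x_1,\dots,x_r$ indexed by singletons. It is \emph{balanced} if its integral over any one of these variables vanishes.

Take independent uniform $X_S\in[0,1]$ for all vertex sets $S$ with $1\le|S|<r$, and put $X_e=(X_S)_{\emptyset\ne S\subsetneq e}$ for an $r$-set $e$. Define $\rho(W)=\E W(X_{[r]})$ and
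\[
t(H,W)=\E\prod_{e\in H}W(X_e),\qquad
\rho_F(W)=\E\prod_{e\in F}W(X_e)\prod_{e\in K_m\setminus F}(1-W(X_e)).
\]
We write $W_p$ for the constant $r$-graphon $p$. The following is a standard consequence of the limit theory of Elek and Szegedy \cite{ES}. Our proofs use only the inequality $\ge$, which follows by sampling from $W$.

\begin{fact}\label{fact:limits}
$I(F,p)=\max\{\rho_F(W):W\text{ is an $r$-graphon with }\rho(W)=p\}$.
\end{fact}

Our first local result is an explicit form of \cite[Theorem 1.3]{JMW}, valid in all uniformities.

\begin{theorem}\label{thm:local}
Let $F$ be an $r$-graph on $m\ge r+1$ vertices, and let $0<\delta\le\min\{p,1-p\}$. There is a balanced vertex kernel $\Delta$ with $|\Delta|\le\delta$ and
\[
\rho_F(W_p+\Delta)\ge\rand(F,p)+(\delta/16)^{2M}.
\]
\end{theorem}

It is not necessary to start from a constant, or to treat one $F$ at a time. Say that an $r$-graphon $W$ \emph{contains a random $K_m$} if $t(K_m,\min\{W,1-W\})>0$.

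\begin{theorem}\label{thm:interior}
Let $F_1,\dots,F_k$ be $r$-graphs of orders $r<m_1<\dots<m_k$, and let $W$ be an $r$-graphon containing a random $K_{m_k}$. For every $\delta\in(0,1]$, the set
\[
\bigl\{(\rho(W+\Delta),\rho_{F_1}(W+\Delta),\dots,\rho_{F_k}(W+\Delta)):
\Delta\text{ an $r$-kernel},\ |\Delta|\le\delta\min\{W,1-W\}\bigr\}
\]
contains a neighborhood of $(\rho(W),\rho_{F_1}(W),\dots,\rho_{F_k}(W))$ in $\mathbb R^{k+1}$.
\end{theorem}

The orders must be distinct: by Goodman's inequality \cite{Goo}, $W_p$ minimizes the sum of the densities of the triangle and its complement among graphons of density $p$. Nor can $K_{m_k}$ be replaced by $K_{m_k-1}$. Indeed, if $F_k=K_{m_k}$ and $W$ is $1/2$ times a complete $(m_k-1)$-partite $r$-graphon, then $\rho_{F_k}(W+\Delta)=0$ for every allowed $\Delta$. For $W=W_p$, \cref{thm:interior} is related to the theorem of Shapira and Tyomkyn \cite{ST} that clique densities do not force a graph to be quasirandom.

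The case $k=1$ restricts the structure of every extremal construction.

\begin{corollary}\label{cor:structure}
Let $F$ have $m\ge r+1$ vertices. If $W$ is an $L^\infty$-local maximizer or minimizer of $\rho_F$ among $r$-graphons of the same edge density, then $W$ contains no random $K_m$.
\end{corollary}

Some randomness can remain. Bodn\'ar, Gao, Le\'on, Liu, Pikhurko and Sun \cite{BGLLPS} found four $6$-vertex graphs whose unique extremal graphon is bipartite and random between its parts. Also, the binomial random graph can be extremal for a positive combination of induced densities, as shown by Basit, Granet, Horsley, K\"undgen and Staden \cite{BGHKS}.

Our kernel has one further application. An $r$-graph $H$ is \emph{common} if $t(H,W)+t(H,1-W)\ge2^{1-|H|}$ for every $r$-graphon $W$. The case $r=2$, $z=4$ of the next statement is a theorem of Jagger, \v{S}\v{t}ov\'i\v{c}ek and Thomason \cite{JST}.

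\begin{corollary}\label{cor:common}
If $z>r$ and $\binom zr$ is even, then no $r$-graph containing $K_z$ is common.
\end{corollary}

We leave two questions open. We do not determine the order of $\log R_m(p)$ when $m\to\infty$ and $p=O(m^{1-r})$. We also do not know whether a global maximizer for a graph $F$ can contain a random triangle.

\subsection{Overview of the Proof}
For large $m$ and fixed $p$, the exponential gap comes from blowing up $F$ inside part of the vertex set and using the remaining $r$-sets to adjust the edge density. For graphs, a container argument shows that this is nearly optimal when $F$ is a path. Blow-ups do not settle small $m$, and there we perturb.

We follow the plan of \cite{JMW}. Expand $\rho_F(W_p+\Delta)$ as a combination of the densities $t(H,\Delta)$, observe that $K_m$ has coefficient $\pm1$, and look for a kernel that favors cliques. In \cite{JMW}, such a kernel is obtained from quadratic phases, after \cite{JST}, and tensor powers are then used to single out one clique.

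We instead construct a symmetric polynomial $P$ of degree $r$ over a large prime field whose sum over the edges of $K_m$ is a product of $r$ linear forms. Every signed sum of $P$ over the edges of an $r$-graph is a symmetric tensor, and we show that only the two constant signings of $K_m$ give rank one. Over $\F_q$, rank one gives an exponential sum of order $q^{-1}$, while higher rank gives $O(q^{-2})$. Hence $\cos(\theta+2\pi P/q)$ isolates $K_m$ in one step, and the phase $\theta$ controls the sign.

\subsection{Organization of the paper}
\Cref{sec:blowup} treats blow-ups and proves \cref{thm:gap}; for part (3) it quotes \cref{thm:local}. In \cref{sec:main} we state the properties of our kernel (\cref{prop:key}) and deduce the remaining results. The kernel is constructed in \cref{sec:key}.

\section{The blow-up approach and its limitations}\label{sec:blowup}

In this section $p\le1/2$ and $\kappa:=(1-p)/p\ge1$. For an $r$-graph $F$ with $m$ vertices and $k$ edges, put $L(F):=\log I(F,p)+k\log\kappa$. Then
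\begin{equation}\label{eq:L}
\log\frac{I(F,p)}{\rand(F,p)}=M\log\frac1{1-p}+L(F).
\end{equation}
Each $m$-set supports either $0$ or $\aut(F)$ labeled induced copies of $F$, where $\aut(F)$ is the number of automorphisms. Therefore
\begin{equation}\label{eq:trivial}
I(F,p)\le\aut(F)/m!.
\end{equation}

\subsection{The blow-up approach}

\begin{lemma}\label{lem:plant}
Let $W$ be an $r$-graphon that is a vertex kernel, with $\rho(W)=d$. If $s\in(0,1)$ satisfies $s^rd\le p$ and $s^r(1-d)\le1-p$, then $I(F,p)\ge s^m\rho_F(W)$.
\end{lemma}
\begin{proof}
Place a rescaled copy of $W$ on $[0,s]^r$ and the constant $(p-s^rd)/(1-s^r)$ elsewhere. The hypotheses say that this constant lies in $[0,1]$, and the resulting edge density is $p$.
\end{proof}

The balanced blow-up of $F$, used already in \cite{PG}, has edge density $d=r!\,k/m^r$ and induced $F$-density at least $\aut(F)m^{-m}$. So for this $d$ and any $s$ allowed by \cref{lem:plant},
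\begin{equation}\label{eq:blowup}
L(F)\ge m\log s-m\log m+\log\aut(F)+k\log\kappa .
\end{equation}

\begin{proof}[Proof of \cref{thm:gap}(1)]
Put $k_0=m/(r-1)$. We must show that $\min_FL(F)$ is within $O_r(m)$ of
\[
-k_0\log(m^{r-1}p)=-m\log m+k_0\log\kappa+O_r(m).
\]
For the upper bound, take a loose path with $\lfloor(m-1)/(r-1)\rfloor$ edges and add fewer than $r-1$ isolated vertices. This $r$-graph has at most $k_0$ edges and $e^{O_r(m)}$ automorphisms, so \eqref{eq:trivial} gives the claim.

For the lower bound, first let $k\le k_0$. Apply \cref{lem:plant} to the constant $p'=m^{1-r}\le p$ with $s^r=1/2$. Since $p'M\le m$, we get $I(F,p)\ge(p')^ke^{-O(m)}$. Hence $L(F)\ge-k\log(p/p')-O(m)$, which suffices.

Now let $k>k_0$, and use \eqref{eq:blowup} with $s^r=\min\{1/2,p/d\}$. It is enough to check that
\[
m\log s+(k-k_0)\log\kappa\ge-O_r(m).
\]
If $p\ge1/4$, this holds because $s^r\ge1/4$. If $p<1/4$, then $\log\kappa>1$. Moreover $p\ge m^{1-r}$ gives $s^r\ge k_0/(r!\,k)$, so
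\[
m\log s\ge-O_r(m)-k_0\log(k/k_0)\ge-O_r(m)-(k-k_0).\qedhere
\]
\end{proof}

For part (2) we need a better bound than \eqref{eq:trivial}. We combine the vertex-by-vertex count that Pippenger and Golumbic \cite{PG} used for cycles with the algorithm of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:path}
For $r=2$, the path $P_m$ on $m$ vertices satisfies $I(P_m,p)\le(\sqrt{1-p}/m)^me^{O(\sqrt m\log m)}$.
\end{lemma}
\begin{proof}
We may assume that $m$ is large. Put $h=\lceil\sqrt m\rceil$ and $\gamma=(1-p+2/h)^{1/2}$. Let $G$ have $n\to\infty$ vertices and edge density $p+o(1)$, and fix an ordering of $V(G)$.

Given an induced path $(v_1,\dots,v_m)$, start with $C=V(G)$ and $S=\emptyset$. While $G[C]$ has a vertex of degree greater than $n/h$, examine the first such vertex $v$. If $v$ is not on the path, delete it from $C$. Otherwise add $v$ to $S$, and delete $v$ and its neighbors from $C$.

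At the end $|S|\le h$. The set $S$ determines $C$, because an examined vertex is on the path exactly when it belongs to $S$. Counting ordered non-adjacent pairs in $C$ gives $|C|^2-n^2/h\le(1-p+o(1))n^2$, so $|C|\le\gamma n$.

Let $J=\{j:v_j\in S\}$, and let $J'\subseteq[m]$ consist of $1$ and all indices within distance one of $J$. Put $\ell=m-|J'|\ge m-3h-1$. There are at most $(m+1)^h$ choices of $J$, and then at most $n^{m-\ell}$ choices of $(v_j)_{j\in J'}$. Fix these choices, which also fixes $C$. For $i\notin J'$, the vertex $v_i$ lies in
\[
A_i=\{y\in C:y\sim v_{i-1},\ y\not\sim v_j\text{ for all }j<i-1\}.
\]
For any one path these $\ell$ sets are disjoint, so $\prod_i|A_i|\le(\gamma n/\ell)^\ell$. Choose the vertices $v_i$, $i\notin J'$, in increasing order, each uniformly from $A_i$, stopping if $A_i$ is empty. Every path consistent with the fixed choices is produced with probability at least $(\gamma n/\ell)^{-\ell}$. Hence there are at most $(\gamma n/\ell)^\ell$ such paths.

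Finally, $(\gamma/\ell)^\ell\le(\gamma/m)^m(em/\gamma)^{3h+1}$ and $\gamma^m=(1-p)^{m/2}e^{O(\sqrt m)}$. Summing over the fixed choices proves the lemma.
\end{proof}

\begin{proof}[Proof of \cref{thm:gap}(2)]
We may assume that $m$ is large in terms of $p$. By \eqref{eq:L}, we must show that
\[
\min_FL(F)=\tfrac m2\log(1-p)-m\log m+m\log\kappa+O_p(m/\log m).
\]
The upper bound follows from \cref{lem:path}. For the lower bound we use \eqref{eq:blowup}. If $d>p$, take $s^2=p=(1-p)/\kappa$; this suffices because $k>pm^2/2\ge3m/2$.

If $d\le p$, take $s^2=1-p$. Let $N$ be the number of components of $F$ that are trees, so that $k\ge m-N$. It remains to show that $\log\aut(F)-N\log\kappa\ge-O_p(m/\log m)$. Put $h=\lfloor\frac12\log_4m\rfloor$. At most $m/h$ components have more than $h$ vertices. There are at most $4^h\le\sqrt m$ isomorphism types of trees with at most $h$ vertices. A type occurring $j$ times contributes a factor $j!$ to $\aut(F)$, and $j!\,\kappa^{-j}\ge e^{-\kappa}$. Thus
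\[
\log\aut(F)-N\log\kappa\ge-\kappa\sqrt m-(m/h)\log\kappa.\qedhere
\]
\end{proof}

\subsection{Limitations of the blow-up approach}
For bounded $m$, the error term in part (1) can absorb the whole gap. For $p$ well below $m^{1-r}$, the gap itself becomes smaller. We now prove the two statements that concern these ranges.

\begin{proof}[Proof of \cref{thm:gap}(3)]
The empty $r$-graph gives $R_m(p)\le(1-p)^{-M}=1+O_{r,m}(p)$. For the lower bound, \cref{thm:local} handles $p$ bounded away from zero. So let $p\to0$ with $F$ fixed.

If $F$ has no edges, \cref{lem:plant} with $W=0$ and $s^r=1-p$ gives $I(F,p)\ge(1-p)^{m/r}\ge(1+p)\rand(F,p)$.

If two edges of $F$ meet, then its $k$ edges cover some number $v<rk$ of vertices. The vertex kernel equal to $2^rp$ on $[0,1/2]^r$ and to zero elsewhere gives
\[
I(F,p)\ge2^{-v}(2^rp)^k(1-2^rp)^M\ge(2-o(1))\rand(F,p).
\]

It remains to treat a matching with $k\ge1$ edges, possibly with isolated vertices. Choose a prime $q\in[1/(4p),1/(2p)]$, and label the vertices by independent uniform vectors in $\F_q^r$. Call an $r$-set a \emph{circuit} if its vectors are dependent but any $r-1$ of them are independent. This has probability $\gamma$ with $(1-O(p))/q\le\gamma\le1/q$. Keep each circuit as an edge independently with probability $w=p/\gamma\in[1/4,1]$. This defines an $r$-graphon of density $p$. The event $\mathcal E$ that all edges of $F$ are present has probability $p^k$.

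Let $f$ be a non-edge of $F$. In each edge of $F$ choose a vertex outside $f$, and reveal these $k$ labels last. For $\mathcal E$ to hold, each must lie in the span of the other $r-1$ labels of its edge. Hence $\P(f\text{ present and }\mathcal E)\le(w/q)^{k+1}$, that is,
\[
\P(f\text{ present}\mid\mathcal E)\le p+O(p^2).
\]

Next fix an edge $e$ of $F$ and a vertex $y\notin e$. Let $f_1,f_2$ be the non-edges obtained by replacing two different vertices of $e$ by $y$. Given $\mathcal E$, the label of $y$ is independent of the labels on $e$, and it is uniform either on $\F_q^r$ or on $\F_q^r\setminus\{0\}$. With probability $(1-O(p))/q$ it lies in the hyperplane spanned by $e$ and has nonzero coordinates in both bases $f_1\setminus\{y\}$ and $f_2\setminus\{y\}$. Then $f_1$ and $f_2$ are circuits. So given $\mathcal E$, both are present with probability at least $(1-O(p))w^2/q\ge p/5$.

Subtracting this overlap from the union bound over non-edges gives
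\[
I(F,p)\ge p^k\bigl(1-(M-k)p+p/5-O(p^2)\bigr)=\bigl(1+p/5-O(p^2)\bigr)\rand(F,p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:gap}(4)]
Let $k=\lfloor(M+1)p\rfloor=o(m)$, and let $F$ consist of $k$ disjoint edges and $m-rk$ isolated vertices. Let $G$ be the binomial random $r$-graph on $m$ vertices with density $p$. By \eqref{eq:trivial}, $R_m(p)\le1/\P(G\cong F)$. Since $k$ is a mode of $|G|$, Chebyshev's inequality gives $\P(|G|=k)=\Omega(k^{-1/2})$. Given $|G|=k$, revealing the edges one at a time shows that they are disjoint with probability at least $(1-r^2k/m)^k$. Therefore $0\le\log R_m(p)=O(\log k+k^2/m)=o(k)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:local} and \ref{thm:interior}}\label{sec:main}

For an $r$-graphon $W$ and an $r$-set $e\subseteq[m]$, let $W_e^F$ be $W(X_e)$ if $e\in F$, and $1-W(X_e)$ otherwise. Multiplying out, as in \cite{JMW}, gives
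\begin{equation}\label{eq:expand}
\rho_F(W+\Delta)-\rho_F(W)=\sum_{\emptyset\ne H\subseteq K_m}(-1)^{|H\setminus F|}\,
\E\prod_{e\in H}\Delta(X_e)\prod_{e\notin H}W_e^F,
\end{equation}
where $H$ runs over sets of edges. Isolated vertices do not affect $t(H,\cdot)$, so we ignore them when writing $H\cong K_z$. The following proposition is proved in \cref{sec:key}.

\begin{proposition}\label{prop:key}
Let $z>r\ge2$ and $D=\binom zr$. There is a constant $a_z\ge2\cdot8^{-D}$, depending only on $z$ and $r$, with the following property. For each prime $q>z$ there are balanced vertex kernels $U_{z,\theta}$ with values in $[-1,1]$, depending continuously on $\theta\in\mathbb R$ in $L^\infty$, such that every $r$-graph $H$ with at least one edge and fewer than $q$ vertices satisfies
\[
\bigl|t(H,U_{z,\theta})-\mathbf 1_{H\cong K_z}\,a_zb_q\cos(D\theta)\bigr|\le\frac{(r-1)^2}{q^2},
\qquad b_q:=1-\Bigl(1-\frac1q\Bigr)^{r-1}.
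\]
\end{proposition}

Note that $b_q\ge1/q$ and $b_q=(r-1)/q+O_r(q^{-2})$.

\begin{proof}[Proof of \cref{thm:local}]
Put $a=(\delta/8)^M$. By Bertrand's postulate there is a prime $q$ between $(r-1)^2/a$ and $2(r-1)^2/a$; in particular $q>m$. Choose $\theta\in\{0,\pi/M\}$ with $\cos(M\theta)=(-1)^{M-|F|}$, and let $\Delta=\delta U_{m,\theta}$.

For $W=W_p$, each $W_e^F$ is a constant $p_e\in\{p,1-p\}$. The coefficients of the densities $t(H,U_{m,\theta})$ in \eqref{eq:expand} have absolute values summing to at most $\prod_e(p_e+\delta)\le1$. The coefficient for $H=K_m$ is $(-1)^{M-|F|}\delta^M$. Hence \cref{prop:key} gives
\[
\rho_F(W_p+\Delta)-\rand(F,p)\ge\frac{2a}q-\frac{(r-1)^2}{q^2}\ge\frac aq
\ge\frac{a^2}{2(r-1)^2}\ge(\delta/16)^{2M}.
\]
The last step uses $2(r-1)^2\le4^M$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
We may assume $p\le1/2$. By \cref{thm:gap}(1), there is $m_0=m_0(r,p)$ such that $\log R_m(p)\ge pM/2$ for $m\ge m_0$. A balanced kernel has integral zero, so \cref{thm:local} and \cref{fact:limits} give $R_m(p)\ge1+(p/16)^{2M}$ for each of the finitely many $m$ with $r<m<m_0$.
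\end{proof}

\begin{proof}[Proof of \cref{thm:interior}]
Let $F_0$ be a single edge and $m_0=r$, so that $\rho_{F_0}=\rho$. Put $M_j=\binom{m_j}r$ and $g=\min\{W,1-W\}$. As $0\le g\le1$, we have $t(K_{m_j},g)\ge t(K_{m_k},g)>0$ for all $j$. Let $q$ be a large prime. Implicit constants below do not depend on $q$ or on the parameter $y=(y_0,\dots,y_k)\in[-1,1]^{k+1}$.

Let $U_0$ be the constant $y_0/q$. For $j\ge1$ let $U_j=U_{m_j,\theta_j}$ with $\theta_j=\arccos(y_j)/M_j$. Identify $[0,1]$ with $[0,1]^k$ as a probability space, let $U_j$ act on the $j$th coordinate, and put $V=(U_0+\dots+U_k)/(k+1)$. For nonempty $H\subseteq K_{m_k}$, independence of the coordinates gives
\[
t(H,V)=(k+1)^{-|H|}\sum_{H=H_0\sqcup\dots\sqcup H_k}\ \prod_{j=0}^kt(H_j,U_j),
\]
where the sum is over partitions of the edge set into possibly empty parts. Each nonempty $H_j$ contributes a factor $O(1/q)$. So partitions with at least two nonempty parts contribute $O(q^{-2})$, and \cref{prop:key} yields
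\begin{equation}\label{eq:V}
t(H,V)=\frac1q\sum_{j=0}^k\mathbf 1_{H\cong K_{m_j}}\,\lambda_jy_j+O(q^{-2})
\end{equation}
with constants $\lambda_j>0$ independent of $q$ and $y$.

For a positive integer $N$, define
\[
\Delta_y(x)=\delta\,g(x)\,V(\{Nx_1\},\dots,\{Nx_r\}),
\]
where braces denote fractional parts. Then $|\Delta_y|\le\delta g$.

For any fixed bounded function $G$ of the variables $X_S$, we have
\[
\E\bigl[G\cdot h(\{NX_1\},\dots,\{NX_m\})\bigr]\longrightarrow\E G\cdot\E h\qquad(N\to\infty)
\]
uniformly over measurable $h$ with $|h|\le1$. Indeed, $\E[G\mid X_1,\dots,X_m]$ is approximated in $L^1$ by its conditional expectation given the integer parts $\lfloor NX_i\rfloor$, and these are independent of the fractional parts.

Apply this to each term of \eqref{eq:expand}. For $N$ large enough in terms of $q$, and for all $i$ and $y$, we obtain
\[
\rho_{F_i}(W+\Delta_y)-\rho_{F_i}(W)=\sum_{\emptyset\ne H\subseteq K_{m_i}}c_{i,H}\,t(H,V)+O(q^{-2}),
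\]
where
\[
c_{i,H}=(-1)^{|H\setminus F_i|}\delta^{|H|}\,\E\prod_{e\in H}g(X_e)\prod_{e\in K_{m_i}\setminus H}W_e^{F_i}.
\]
In particular $|c_{i,K_{m_i}}|=\delta^{M_i}t(K_{m_i},g)>0$.

Let $\Psi(y)\in\mathbb R^{k+1}$ have coordinates $q(\rho_{F_i}(W+\Delta_y)-\rho_{F_i}(W))$. This map is continuous. By \eqref{eq:V}, $\Psi(y)=Ay+O(1/q)$, where $A$ is a triangular matrix with nonzero diagonal that does not depend on $q$. For large $q$ and any sufficiently small vector $w$, the map $y\mapsto y-A^{-1}(\Psi(y)-w)$ therefore sends $[-1,1]^{k+1}$ into itself. Brouwer's theorem gives a fixed point, and there $\Psi(y)=w$.
\end{proof}

\begin{proof}[Proof of \cref{cor:common}]
Take $U=U_{z,\theta}$ with $\theta=\pi/\binom zr$, and let $W=(1+U)/2$. If $H$ contains $j\ge1$ copies of $K_z$, then
\[
2^{|H|-1}\bigl(t(H,W)+t(H,1-W)\bigr)=\sum_{\substack{H'\subseteq H\\|H'|\text{ even}}}t(H',U)=1-ja_zb_q+O_H(q^{-2}).
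\]
This is less than $1$ for large $q$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Fix a prime $q>z$ and put $\omega=e^{2\pi i/q}$. We begin with an estimate for exponential sums. Let $T$ be a symmetric $r$-linear form on $\F_q^n$, and write $T_x=T(x,\cdot,\dots,\cdot)$. By the \emph{rank} of $T$ we mean the rank of the linear map $x\mapsto T_x$. If the rank is one, then $T$ vanishes whenever its first argument lies in a certain hyperplane. By symmetry the same holds for every argument, so $T=c\,v^{\otimes r}$ for some nonzero $c\in\F_q$ and $v\in\F_q^n$.

For independent uniform $u^1,\dots,u^r\in\F_q^n$, define the \emph{bias}
\[
\beta(T):=\E\,\omega^{T(u^1,\dots,u^r)}=\P\bigl(T(u^1,\dots,u^{r-1},\cdot)=0\bigr).
\]
This is the quantity underlying the analytic rank of Gowers and Wolf \cite{GW}. We need only the following elementary bounds.

\begin{lemma}\label{lem:bias}
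Let $r\ge2$. If $T$ has rank one, then $\beta(T)=b_q\le(r-1)/q$. If $T$ has rank at least two, then $0\le\beta(T)\le(r-1)^2/q^2$.
\end{lemma}
\begin{proof}
If $T=c\,v^{\otimes r}$, then $\beta(T)$ is the probability that one of $u^1,\dots,u^{r-1}$ is orthogonal to $v$. This equals $b_q$.

We prove the second statement by induction on $r$. For $r=2$ the bias is $q^{-\operatorname{rank}T}$. Let $r\ge3$. Then $\beta(T)=\E_x\beta(T_x)$ and $\P(T_x=0)\le q^{-2}$.

Some $T_x$ has rank at least two. Otherwise the image of $x\mapsto T_x$ would contain linearly independent forms $c\,v^{\otimes(r-1)}$ and $c'(v')^{\otimes(r-1)}$. Then $v$ and $v'$ would be independent, and the sum of the two forms would have rank two.

Consequently some $2\times2$ minor of the matrix of $x'\mapsto(T_x)_{x'}$ is a nonzero quadratic polynomial in $x$. By the Schwartz--Zippel lemma, $T_x$ has rank one with probability at most $2/q$. Splitting according to whether $T_x$ has rank zero, one, or more, we get
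\[
\beta(T)\le\frac1{q^2}+\frac2q\cdot\frac{r-2}q+\frac{(r-2)^2}{q^2}=\frac{(r-1)^2}{q^2}.\qedhere
\]
\end{proof}

We now define the phase. For vectors $x_j=(x_j^1,\dots,x_j^r)\in\F_q^r$, let
\[
P(x_1,\dots,x_r)=\sum_{(i_1,\dots,i_r)\in[r]^r}\binom{z-s}{r-s}^{-1}x_{i_1}^1x_{i_2}^2\cdots x_{i_r}^r,
\qquad s=|\{i_1,\dots,i_r\}|.
\]
The binomial coefficients are invertible because $q>z$, and $P$ is symmetric in $x_1,\dots,x_r$.

Let $n<q$, and let $\sigma$ assign a value $\sigma_e\in\{-1,0,1\}$ to each $r$-subset $e$ of $[n]$. Given $x_1,\dots,x_n\in\F_q^r$, write $x_e=(x_j)_{j\in e}$ and $u^\ell=(x_1^\ell,\dots,x_n^\ell)$. Collecting monomials shows that
\begin{equation}\label{eq:sum}
\sum_e\sigma_eP(x_e)=T^\sigma(u^1,\dots,u^r),
\end{equation}
where $T^\sigma$ is the symmetric form with coefficients
\begin{equation}\label{eq:coeff}
T^\sigma_{i_1\dots i_r}=\binom{z-|S|}{r-|S|}^{-1}\sum_{e\supseteq S}\sigma_e,\qquad S=\{i_1,\dots,i_r\}.
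\end{equation}
For distinct indices the coefficient is $\sigma_S$, so $T^\sigma\ne0$ whenever $\sigma\ne0$.

\begin{lemma}\label{lem:rank}
The form $T^\sigma$ has rank one if and only if there is a $z$-set $Z\subseteq[n]$ such that $\sigma$ is a nonzero constant on the $r$-subsets of $Z$ and vanishes elsewhere.
\end{lemma}
\begin{proof}
For such a $\sigma$, \eqref{eq:coeff} gives $T^\sigma=\pm\mathbf 1_Z^{\otimes r}$.

Conversely, suppose that $T^\sigma=c\,v^{\otimes r}\ne0$, and let $Z$ be the support of $v$. Then $\sigma_e=c\prod_{j\in e}v_j$ in $\F_q$. So $\sigma_e\ne0$ exactly when $e\subseteq Z$, and $|Z|\ge r$ because $\sigma\ne0$.

Take an $(r-1)$-set $S\subseteq Z$ and $i\in S$. Apply \eqref{eq:coeff} to a tuple that lists $S$ with $i$ repeated, and cancel $c\prod_{j\in S}v_j$. This gives
\begin{equation}\label{eq:v}
(z-r+1)v_i=\sum_{j\in Z\setminus S}v_j .
\end{equation}
If $r=2$, this says that $zv_i=\sum_{j\in Z}v_j$ for every $i\in Z$. If $r\ge3$, any two elements of $Z$ lie in a common $S$, and the right side of \eqref{eq:v} is the same for both. In either case $v$ is constant on $Z$.

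Now \eqref{eq:v} gives $|Z|\equiv z\pmod q$. Both numbers are less than $q$, so $|Z|=z$. Finally, the values $\sigma_e=\pm1$ for $e\subseteq Z$ agree modulo $q>2$, so they are equal.
\end{proof}

\begin{proof}[Proof of \cref{prop:key}]
To make the kernel balanced, we multiply by a mean-zero function of each vertex, as in \cite{JMW}. Let $f$ take the values $1,-\frac12,-\frac12$ on $\{1,2,3\}$. Identify the points $(x,\xi)$ of $\F_q^r\times\{1,2,3\}$ with equal subintervals of $[0,1]$, and set
\[
U_{z,\theta}\bigl((x_1,\xi_1),\dots,(x_r,\xi_r)\bigr)=f(\xi_1)\cdots f(\xi_r)\cos\Bigl(\theta+\frac{2\pi}qP(x_1,\dots,x_r)\Bigr).
\]
This is a balanced vertex kernel with values in $[-1,1]$, and it is continuous in $\theta$.

Let $H$ have vertex set $[n]$, where $n<q$, and at least one edge. Write each cosine as an average of two exponentials and use \eqref{eq:sum}. We obtain
\[
t(H,U_{z,\theta})=\prod_{j=1}^n\E f^{\deg_H(j)}\cdot2^{-|H|}\sum_{\sigma\in\{\pm1\}^H}e^{i\theta\sum_e\sigma_e}\beta(T^\sigma),
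\]
where $\sigma$ is extended by zero outside $H$. The first product has absolute value at most one. By \cref{lem:bias}, the terms in which $T^\sigma$ has rank at least two contribute at most $(r-1)^2/q^2$ in absolute value. By \cref{lem:rank}, there are no other terms unless $H\cong K_z$.

If $H\cong K_z$, the two constant signings contribute $a_zb_q\cos(D\theta)$, where
\[
a_z=2^{1-D}(\E f^d)^z,\qquad d=\binom{z-1}{r-1}\ge2.
\]
Since $\E f^d=\frac13+\frac23(-\frac12)^d\ge\frac14$ and $z\le D$, we have $a_z\ge2\cdot8^{-D}$.
\end{proof}

\end{document}
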